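\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\N}{\mathbb N}
\newcommand{\X}{\mathbb X}
\newcommand{\hX}{\widehat{\mathbb X}}
\newcommand{\be}{\mathbf e}
\newcommand{\bone}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\LN}{\mathbf L_N}
\newcommand{\tLN}{\widetilde{\mathbf L}_N}
\newcommand{\BN}{\mathbf B_N}
\newcommand{\OT}{\overline T}
\newcommand{\tV}{\widetilde V}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Sharp Lebesgue-type inequalities]{Sharp Lebesgue-type inequalities for the greedy algorithm in terms of democracy functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the largest possible Lebesgue constants of the greedy algorithm when the upper democracy functions of a basis and of its dual are prescribed. For every pair of unbounded functions that can occur, one Schauder basis attains the bounds at all orders. We also find the smallest possible Lebesgue constants, up to an absolute factor. Finally, we show that the larger of the Lebesgue constants of a Schauder basis and of its dual is equivalent to the sum of the conditionality and bidemocracy parameters, and that this fails for Markushevich bases.
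\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\X$ be an infinite dimensional real or complex Banach space. By a \emph{system} we mean a biorthogonal sequence $\{\be_n,\be_n^*\}_{n=1}^\infty\subset\X\times\X^*$ such that the $\be_n$ span a dense subspace and $\sup_n(\|\be_n\|+\|\be_n^*\|_*)<\infty$. We follow the notation of Bern\'a, Blasco, Garrig\'os, Hern\'andez and Oikhberg \cite{BBGHO}. For finite $A\subset\N$ and unimodular scalars $\e_n$, put
\[
P_Ax=\sum_{n\in A}\be_n^*(x)\be_n,\qquad \bone_{\e A}=\sum_{n\in A}\e_n\be_n,\qquad \bone^*_{\e A}=\sum_{n\in A}\e_n\be_n^*.
\]
A finite set $\Gamma$ is \textbf{greedy} for $x$ if $|\be_n^*(x)|\ge|\be_m^*(x)|$ whenever $n\in\Gamma$ and $m\notin\Gamma$. Let $\sigma_N(x)$ be the distance from $x$ to the linear combinations of $N$ of the vectors $\be_n$, and let $\widetilde\sigma_N(x)=\inf_{|A|\le N}\|x-P_Ax\|$. The \textbf{Lebesgue constants} $\LN$ and $\tLN$ are the best constants in
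\[
\|x-P_\Gamma x\|\le\LN\,\sigma_N(x),\qquad \|x-P_\Gamma x\|\le\tLN\,\widetilde\sigma_N(x),
\]
where $\Gamma$ is any greedy set for $x$ of size $N$. The conditionality constants and the upper democracy functions are
\[
K_N=\sup_{|A|\le N}\|P_A\|,\quad D(N)=\sup_{|A|=N,\,\e}\|\bone_{\e A}\|,\quad D^*(N)=\sup_{|A|=N,\,\e}\|\bone^*_{\e A}\|_*.
\]
The symbols $K_N^*,\LN^*,\tLN^*$ refer to the dual system $\{\be_n^*\}$ in its closed span $\hX\subset\X^*$.

For sequences $\eta_1,\eta_2$, with $\eta_i(0)=0$ and $\Delta\eta(j)=\eta(j)-\eta(j-1)$, let
\begin{gather*}
S_N=\sum_{j=1}^N\Delta\eta_1(j)\Delta\eta_2(j),\qquad T_N(\eta_1,\eta_2)=\sum_{j=1}^N\frac{\eta_1(j)}j\Delta\eta_2(j),\\
\OT_N=\min\{T_N(\eta_1,\eta_2),T_N(\eta_2,\eta_1)\},\qquad \BN=\max_{n\le N}\frac{\eta_1(n)\eta_2(n)}n.
\end{gather*}
When no other pair is specified, $(\eta_1,\eta_2)=(D,D^*)$. The main theorem of \cite{BBGHO} states that
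\begin{equation}\label{old}
K_N\le\OT_N,\qquad \tLN,\tLN^*\le1+2\OT_N,\qquad \LN,\LN^*\le1+3\OT_N,
\end{equation}
with $S_N$ in place of $\OT_N$ under a concavity assumption. Equality is shown there for one basis, which has $D(N)=2N$ and $D^*(N)=N$. That paper also asks which systems satisfy $\OT_N\lesssim\LN\ln(N+1)$, and which satisfy $\max\{\LN,\LN^*\}\lesssim\ln(N+1)$.

Later, Albiac, Ansorena and Bern\'a proved that $\LN\le\sup_{|A|\le2N}\|I-P_A\|+\BN$, see \cite{AAB1}, and that $\LN\approx\max\{K_N,\lambda_N\}$, where $\lambda_N$ is the squeeze symmetry parameter recalled in \S\ref{squeeze}, see \cite{AAB2}. For bidemocratic bases, that is, when $\BN=O(1)$, examples with prescribed $D$ and large $K_N$ are given in \cite{AABBL,AABB}. These results leave open which Lebesgue constants are compatible with a general pair $(D,D^*)$. Here we find both ends of that range.

\medskip

A positive sequence $\eta$ is \emph{quasi-concave} if $\eta(j)$ is non-decreasing and $\eta(j)/j$ is non-increasing. It is \emph{concave} if moreover $\Delta\eta$ is non-increasing. We call $(\eta_1,\eta_2)$ \textbf{admissible} if both sequences are quasi-concave and $\eta_1(N)\eta_2(N)\ge N$ for all $N$. The pair $(D,D^*)$ is always admissible \cite[Lemmas 2.1 and 2.2]{BBGHO}. Let
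\[
\cP(\eta)=\Big\{a\in c_{00}:\ \sum_{n\in A}|a_n|\le\eta(|A|)\ \text{ for all finite }A\Big\}.
\]
In the following maxima, $a\in\cP(\eta_1)$ and $b\in\cP(\eta_2)$ are non-negative, $1\le k\le N$, and $t=\min_{k<j\le2k}b_j$:
\begin{align}
W_N(\eta_1,\eta_2)&=\max_{a,b}\ \sum_{j=1}^Na_jb_j,\label{W}\\
\tV_N(\eta_1,\eta_2)&=\max_{k,a,b}\Big[\sum_{j=k+1}^{2k}a_jb_j+t\sum_{j=1}^ka_j\Big],\label{tV}\\
V_N(\eta_1,\eta_2)&=\max_{k,a,b}\Big[\sum_{j=1}^{N+k}a_jb_j+t\sum_{j=1}^ka_j\Big].\label{V}
\end{align}
Our first result gives the optimal form of \eqref{old}.

\begin{theorem}\label{Th1}
Let $(\eta_1,\eta_2)$ be admissible.

\smallskip\noindent(i) Every system with $D\le\eta_1$ and $D^*\le\eta_2$ satisfies, for all $N$,
\begin{align*}
K_N&\le W_N,&\tLN&\le1+\tV_N(\eta_1,\eta_2),&\LN&\le1+V_N(\eta_1,\eta_2),\\
K_N^*&\le W_N,&\tLN^*&\le1+\tV_N(\eta_2,\eta_1),&\LN^*&\le1+V_N(\eta_2,\eta_1).
\end{align*}

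\noindent(ii) If $\eta_1$ and $\eta_2$ are unbounded, there is a Schauder basis with $D=\eta_1$ and $D^*=\eta_2$ for which all six inequalities are equalities for every $N$. Its basis constant is $\max\{1,\eta_1(1)\eta_2(1)/2\}$.

\smallskip\noindent(iii) Suppose that $\eta_1$ and $\eta_2$ are concave. Put $\alpha_j=\Delta\eta_1(j)$, $\beta_j=\Delta\eta_2(j)$, $\beta_{m,n}=\frac{\eta_2(n)-\eta_2(m)}{n-m}$ and $S_0=0$. Then $W_N=S_N$, and
\begin{align*}
\tV_N&=\max_{0\le m<k\le N}\Big[S_m+\beta_{m,k}\big(\eta_1(2k)-\eta_1(m)\big)\Big],\\
V_N&=\max_{\substack{1\le k\le N\\0\le m<2k}}\Big[S_m+S_{N+k}-S_{2k}+\sum_{m<j\le k}\alpha_j\beta_{j+k}\\
&\hspace{7em}+\beta_{m,\,k+(m\wedge k)}\big(\eta_1(k)+\eta_1(2k)-\eta_1(m\vee k)\big)\Big].
\end{align*}
\end{theorem}

Some comments are in order. We shall see that
\[
\tV_N\le W_N+\BN,\qquad V_N\le W_N+2\BN,\qquad \BN\le W_N\le\OT_N,
\]
so (i) contains \eqref{old}. The last inequality in \eqref{old} can be an equality for all $N$ only if $D$ and $D^*$ are both linear (Remark \ref{linear}), and $\OT_N$ may even have the wrong order of growth (\S\ref{Ex1}). The upper bounds in (i) can be recovered up to constant factors by applying \cite[Lemmas 5.1--5.3]{BBGHO} to concave majorants. The new points are the exact values and their attainment for every pair.

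The restriction in (ii) only excludes bases equivalent to the canonical basis of $c_0$ (bounded $D$) or of $\ell^1$ (bounded $D^*$). It cannot be dropped, since $D(N)=N$ and $D^*(N)=1$ force $\X=\ell^1$ isometrically, and then $\LN=1$.

At the other end of the range we have the following.

\begin{theorem}\label{Th2}
Let $(\eta_1,\eta_2)$ be admissible, and put
\[
E_N=\max_{n\le N}\Big[\eta_1(n)\,\sup_{m\ge n}\Delta\eta_2(m)\Big].
\]
Every system with $D=\eta_1$ and $D^*=\eta_2$ satisfies $\LN\ge E_N/3$ for all $N$. There is a $1$-unconditional basis with $D=\eta_1$, $D^*=\eta_2$ and $\LN\le3E_N$ for all $N$.
\end{theorem}

Our last theorem concerns a system and its dual together. The system is \emph{$\rho$-norming} if $\|x\|\le\rho\sup\{|f(x)|:f\in\hX,\ \|f\|_*\le1\}$ for all $x\in\X$. Every Schauder basis is $\rho$-norming, with $\rho$ its basis constant.

\begin{theorem}\label{Th3}
Every $\rho$-norming system satisfies
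\begin{equation}\label{dual}
\max\Big\{K_N-1,\ \frac{\BN}{6\rho}\Big\}\le\max\{\LN,\LN^*\}\le1+2K_N+\BN.
\end{equation}
In particular, $\max\{\LN,\LN^*\}\approx K_N+\BN$. This equivalence fails for some complete and total systems.
\end{theorem}

The upper bound in \eqref{dual} follows from \cite{AAB1}, and the lower bound $K_N-1$ is standard. The new estimate is $\BN\le3\rho(\LN+\LN^*)$. It is a linear, order by order version of the theorem of Dilworth, Kalton, Kutzarova and Temlyakov \cite{DKKT} that a basis and its dual are both greedy only if the basis is bidemocratic. Their method, in the extended form of \cite[\S2]{AABBL}, bounds the bidemocracy constant by a product of several constants of the two systems. We use instead the product rule for $\Delta(DD^*)$.

Section \ref{prelim} contains preliminaries. Theorem \ref{Th1} is proved in Section \ref{proof1}, and Theorem \ref{Th2} and \eqref{dual} in Section \ref{proof2}. In Section \ref{cors} we find the sharp logarithmic bound for bidemocratic systems and return to the two questions of \cite{BBGHO}. Section \ref{examples} contains examples, including the one announced in Theorem \ref{Th3}.

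\section{Preliminaries}\label{prelim}

\subsection{Weights}
The set $\cP(\eta)$ is convex. It is invariant under permutations, and under multiplication of the coordinates by scalars of modulus at most one. If $\eta$ is quasi-concave, then $\frac{\eta(n)}n\chi_{[1,n]}\in\cP(\eta)$, and $\eta$ has a concave majorant $\eta^\sharp$ with $\eta\le\eta^\sharp\le2\eta$; see \cite[\S2.4]{BBGHO}.

Abel summation gives Hardy's lemma: if $c_1\ge\dots\ge c_n\ge0$, $\theta(0)=0$, and $\sum_{j\le l}b_j\le\theta(l)$ for $l\le n$, then
\begin{equation}\label{hardy}
\sum_{j=1}^nc_jb_j\le\sum_{j=1}^nc_j\,\Delta\theta(j).
\end{equation}

\subsection{Properties of $W_N$, $\tV_N$ and $V_N$}
By the rearrangement inequality, we may take $a$ and $b$ non-increasing in \eqref{W}. In that case $a_j\le\eta_1(j)/j$ and $b_j\le\eta_2(j)/j$.

\begin{lemma}\label{compare}
Let $(\eta_1,\eta_2)$ be admissible.

\noindent(i) $\BN\le W_N\le\tV_N\le V_N\le W_{2N}+\BN\le W_N+2\BN$, and $\tV_N\le W_N+\BN$.

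\noindent(ii) $W_N\le\OT_N$. If one of the sequences is concave then $W_N\le S_N$, with equality if both are. In general,
\[
\tfrac14S_N(\eta_1^\sharp,\eta_2^\sharp)\le W_N\le S_N(\eta_1^\sharp,\eta_2^\sharp).
\]

\noindent(iii) If $\eta_1$ and $\eta_2$ are unbounded, then $W_N\to\infty$.
\end{lemma}

\begin{proof}
(i) Testing \eqref{W} with multiples of $\chi_{[1,n]}$ gives $\BN\le W_N$. Taking $k=N$ in \eqref{tV} gives $W_N\le\tV_N$, and $\tV_N\le V_N$ is clear. Since $t\le\eta_2(k)/k$, the last term in \eqref{tV} and \eqref{V} is at most $\BN$. For non-increasing $a,b$ we have $\sum_{N<j\le2N}a_jb_j\le Na_Nb_N\le\BN$, so $W_{2N}\le W_N+\BN$.

(ii) Let $a,b$ be non-increasing. Using $a_j\le\eta_1(j)/j$ and then \eqref{hardy}, we get $W_N\le T_N(\eta_1,\eta_2)$, and the other bound is symmetric. If $\eta_1$ is concave, two applications of \eqref{hardy} give
\[
\sum_{j\le N}a_jb_j\le\sum_{j\le N}\Delta\eta_1(j)\,b_j\le S_N.
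\]
If both sequences are concave, we may take $a=\Delta\eta_1$ and $b=\Delta\eta_2$ on $[1,N]$. The last assertion follows because $W_N$ is monotone and homogeneous in each sequence.

(iii) By (ii), we may assume that both sequences are concave. Given $m$, choose $N$ with $\eta_i(N)\ge2\eta_i(m)$ for $i=1,2$. By Chebyshev's sum inequality,
\[
S_N-S_m\ge\frac{(\eta_1(N)-\eta_1(m))(\eta_2(N)-\eta_2(m))}{N-m}\ge\frac{\eta_1(N)\eta_2(N)}{4N}\ge\frac14.
\]
Hence $W_N=S_N\to\infty$.
\end{proof}

\subsection{Squeeze symmetry parameters}\label{squeeze}
Let $x_1^*\ge x_2^*\ge\cdots$ be the non-increasing rearrangement of the null sequence $\{|\be_n^*(x)|\}$. Following \cite{AAB2}, put
\[
\psi(n)=\sup_{\|x\|\le1}x_n^*,\qquad\lambda_N=\max_{n\le N}D(n)\psi(n).
\]
Since $D^*(n)=\sup_{\|x\|\le1}(x_1^*+\dots+x_n^*)$, we have
\begin{equation}\label{psi}
\Delta D^*(n)\le\psi(n)\le D^*(n)/n.
\end{equation}
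We write $\psi^*,\lambda_N^*$ for the parameters of the dual system. Its two democracy functions are $D^*$ and $D^{**}$, where $D^{**}$ is defined as $D$, but with the norm of $(\hX)^*$. Thus $D^{**}\le D$ always, and $D\le\rho D^{**}$ if the system is $\rho$-norming.

We shall use the classical decomposition from \cite{KT}. Let $\Gamma$ be greedy for $x$ with $|\Gamma|=N$, let $z$ be supported in $A$ with $|A|\le N$, and put $u=x-z$. Then
\begin{equation}\label{dec}
x-P_\Gamma x=u-P_{A\cup\Gamma}u+P_{A\setminus\Gamma}x.
\end{equation}
Moreover, $|A\setminus\Gamma|\le k:=|\Gamma\setminus A|$. If $k\ge1$, then
\begin{equation}\label{thr}
|\be_n^*(x)|\le t:=\min_{m\in\Gamma\setminus A}|\be_m^*(u)|,\qquad n\in A\setminus\Gamma,
\end{equation}
because $x$ and $u$ have the same coefficients outside $A$.

The next lemma is the main theorem of \cite{AAB2} in the Banach setting. We include a proof to have explicit constants.

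\begin{lemma}\label{AAB}
Every system satisfies
\[
\max\{1,\ K_N-1,\ \lambda_N/3\}\le\LN\le1+2K_N+\lambda_N.
\]
For a $1$-unconditional basis, $\LN\le1+\lambda_N$.
\end{lemma}

\begin{proof}
By \eqref{thr} and convexity, $\|P_{A\setminus\Gamma}x\|\le tD(k)\le\lambda_N\|u\|$. The upper bounds now follow from \eqref{dec}.

Let $\|x\|\le1$ and $|A|\le N$. Take $C$ disjoint from $A$ with $|A\cup C|=N$. For large $R$, the set $A\cup C$ is greedy for $x+R\bone_{A\cup C}$, so $\|x-P_{A\cup C}x\|\le\LN$. Moving $C$ to infinity gives $\|I-P_A\|\le\LN$. Hence $\LN\ge1$ and $K_N\le1+\LN$.

Now let $n\le N$ and $t=x_n^*$. Suppose that $|A|=k\le N$, and that at least $k$ coefficients of $x$ outside $A$ have modulus $\ge t$. Let $\Gamma$ index the $k$ largest coefficients outside $A$, and take $C$ disjoint from $A\cup\Gamma$ with $|C|=N-k$. For large $R$, the set $\Gamma\cup C$ is greedy for both vectors
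\[
y_\pm=x-P_{A\cup C}x\pm t\bone_{\e A}+R\bone_C,
\]
and $\sigma_N(y_\pm)\le1$. The two greedy remainders differ by $2t\bone_{\e A}$, so $t\|\bone_{\e A}\|\le\LN$.

If $n\ge2$, this applies to every $A$ of size $k=\lfloor n/2\rfloor$, and therefore $tD(n)\le3tD(k)\le3\LN$. If $n=1$, either it applies to $A=\{j\}$, or $t=|\be_j^*(x)|$ and $t\|\be_j\|\le K_N\le2\LN$.
\end{proof}

\section{Proof of Theorem \ref{Th1}}\label{proof1}

\subsection{Upper estimates}
Let $\|u\|\le1$ and $\|f\|_*\le1$, and let $n_1,\dots,n_r$ be distinct. By the definitions of $D$ and $D^*$,
\begin{equation}\label{ab}
a=\{|f(\be_{n_j})|\}_{j\le r}\in\cP(\eta_1),\qquad b=\{|\be^*_{n_j}(u)|\}_{j\le r}\in\cP(\eta_2).
\end{equation}
This gives $|f(P_Au)|\le W_N$ for $|A|\le N$, so $K_N\le W_N$.

To bound $\LN$, use \eqref{dec} with $|A|=N$. By homogeneity we may assume $\|u\|\le1$. If $k=0$, then $|f(x-P_\Gamma x)|\le1+W_N\le1+V_N$. Otherwise, list the elements of $A\setminus\Gamma$, $\Gamma\setminus A$ and $A\cap\Gamma$, in this order, as $n_1,\dots,n_{N+k}$. By \eqref{thr} and \eqref{ab},
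\[
|f(x-P_\Gamma x)|\le1+\sum_{j=1}^{N+k}a_jb_j+t\sum_{j=1}^ka_j\le1+V_N.
\]
For $\tLN$ we have $z=P_Ax$ with $|A|\le N$, so $P_{A\cup\Gamma}u=P_{\Gamma\setminus A}u$. Only the terms $k<j\le2k$ then remain in the first sum. If $|A\setminus\Gamma|<k$, we complete $a_1,\dots,a_k$ with zeros. This gives $\tLN\le1+\tV_N$.

The starred estimates follow by applying these to the dual system, since $D^*\le\eta_2$ and $D^{**}\le\eta_1$. This proves (i).

\subsection{Construction of the extremal basis}
Assume that $\eta_1,\eta_2$ are unbounded, and let $M=\max\{1,\eta_1(1)\eta_2(1)/2\}$. Call a pair of real sequences $(f,u)\in\cP(\eta_1)\times\cP(\eta_2)$ \emph{balanced} if
\[
\Big|\sum_nf_nu_n\Big|\le1\qquad\text{and}\qquad\sup_m\Big|\sum_{n\le m}f_nu_n\Big|\le M.
\]
The key fact is that any pair can be balanced at an arbitrarily small cost.

\begin{lemma}\label{balance}
Let $a\in\cP(\eta_1)$ and $b\in\cP(\eta_2)$ be non-negative and supported in $[1,r]$, and let $0<\delta<1$. There are a balanced pair $(f,u)$ with $\sum_nf_nu_n=1$, and indices $n_1<\dots<n_r$, such that
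\[
f_{n_j}=(1-\delta)a_j,\qquad u_{n_j}=-(1-\delta)b_j,
\]
while $|f_n|\le\delta\eta_1(1)$ and $|u_n|\le\delta\eta_2(1)$ for all other $n$.
\end{lemma}

\begin{proof}
Let $p_j=(1-\delta)^2a_jb_j\in[0,2M]$. Put $s_0=M$, $s_j=p_j$ for $0<j<r$, and $s_r=1-M+p_r$. Then $|s_j|\le2M$ for all $j$. Let $\gamma=\delta/(r+1)$. By Lemma \ref{compare}(iii), there are non-negative $g\in\cP(\eta_1)$ and $h\in\cP(\eta_2)$, supported in some $[1,l]$, with
\[
Q:=\gamma^2\sum_ng_nh_n\ge2M.
\]
Arrange intervals $J_0,\dots,J_r$ of length $l$ and the indices $n_j$ consecutively, in the order $J_0,n_1,J_1,\dots,n_r,J_r$. On $J_j$, let $f$ be a copy of $\gamma g$ and let $u$ be a copy of $\gamma(s_j/Q)h$. At $n_j$ use the prescribed values.

Since $(1-\delta)+(r+1)\gamma=1$, convexity gives $f\in\cP(\eta_1)$ and $u\in\cP(\eta_2)$. The partial sums of $\sum f_nu_n$ are monotone along each $J_j$. They equal $M$ at the end of $J_j$ for $j<r$, they equal $M-p_j$ at $n_j$, and they equal $1$ at the end of $J_r$. So they all lie in $[-M,M]$.
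\end{proof}

Consider the countable family of balanced pairs formed by
\begin{itemize}
\item one pair from Lemma \ref{balance} for each $r$ and each choice of rational $a,b,\delta$;
\item the pairs $\big(\frac{\eta_1(n)}n\chi_{[1,n]},0\big)$ and $\big(0,\frac{\eta_2(n)}n\chi_{[1,n]}\big)$, $n\ge1$.
\end{itemize}
Translate these pairs, together with their indices $n_j$, into disjoint finite intervals, and call them $(f^i,u^i)$. Write $f(x)=\sum_nf_nx_n$, and let $\X$ be the completion of $c_{00}$ under
\[
\|x\|=\max\Big\{\sup_A\frac{\sum_{n\in A}|x_n|}{\eta_2(|A|)},\ \ \sup_i|f^i(x)|,\ \ \frac1M\sup_{i,m}|f^i(P_{[1,m]}x)|\Big\}.
\]
The idea of combining a symmetric norm with weighted partial sums comes from \cite{KT}; see also \cite[\S8.5]{BBGHO} and \cite{AABB}.

By the form of the norm, $\|P_{[1,m]}\|\le M$, so the unit vectors are a Schauder basis. The first term gives $D^*\le\eta_2$. If $|A|=N$, the first term of $\|\bone_{\e A}\|$ equals $N/\eta_2(N)\le\eta_1(N)$, and the others are at most $\eta_1(N)$ because $f^i\in\cP(\eta_1)$. Thus $D\le\eta_1$. Since the pairs are balanced and lie in disjoint intervals,
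\begin{equation}\label{unit}
\|u^i\|\le1\qquad\text{and}\qquad\|f^i\|_*\le1\qquad\text{for all }i.
\end{equation}
Applied to the pairs of the second kind, \eqref{unit} gives $D\ge\eta_1$ and $D^*\ge\eta_2$.

\subsection{The equalities}
Let $(f,u)$ be the pair of the family associated with $a,b,\delta$. For $r=N$ and $A=\{n_1,\dots,n_N\}$ we have
\[
|f(P_Au)|=(1-\delta)^2\sum_{j\le N}a_jb_j.
\]
By \eqref{unit} and the density of rational vectors, $K_N\ge W_N$ and $K_N^*\ge W_N$. In particular $K_1=\eta_1(1)\eta_2(1)$. As $K_1$ is at most twice the basis constant, this constant is exactly $M$.

The maxima \eqref{tV} and \eqref{V} can be approached by rational $a,b$ with $t>0$. Fix such $k,a,b$, with $r=N+k$, and take $\delta$ so small that $\delta\eta_2(1)\le(1-\delta)t$. Put
\[
A=\{n_1,\dots,n_k\},\quad G=\{n_{k+1},\dots,n_{2k}\},\quad C=\{n_{2k+1},\dots,n_{N+k}\},
\]
and
\[
x=u-P_{A\cup C}u+(1-\delta)t\,\bone_A+R\,\bone_C.
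\]
For large $R$, the set $\Gamma=G\cup C$ is greedy for $x$, and $|\Gamma|=|A\cup C|=N$. Since $x-u$ is supported in $A\cup C$, we have $\sigma_N(x)\le\|u\|\le1$. On the other hand,
\begin{align*}
\|x-P_\Gamma x\|&\ge f\big(u-P_{A\cup G\cup C}u+(1-\delta)t\,\bone_A\big)\\
&=1+(1-\delta)^2\Big[\sum_{j=1}^{N+k}a_jb_j+t\sum_{j=1}^ka_j\Big].
\end{align*}
Letting $\delta\to0$ and taking the supremum gives $\LN\ge1+V_N$.

In \eqref{tV} we may assume that $b_j=0$ unless $k<j\le2k$. Then $x-P_{A\cup C}x=u$, so $\widetilde\sigma_N(x)\le1$, and the same computation gives $\tLN\ge1+\tV_N$.

Finally, $-f$ is a vector of $\hX$ and $-u$ is a functional on $\hX$, both of norm at most one. They have the form given in Lemma \ref{balance}, with the roles of $(a,\eta_1)$ and $(b,\eta_2)$ exchanged. The same argument therefore gives the equalities for $\LN^*$ and $\tLN^*$. This proves (ii).

\subsection{Concave weights}
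The identity $W_N=S_N$ is in Lemma \ref{compare}. We next compute $V_N$. Fix $k$. The expression in \eqref{V} is $\sum_{j\le N+k}a_jw_j$, where $w=b+t\chi_{[1,k]}$ and $0\le t\le\eta_2(k)/k$. Let $r(j)=\min\{k,(2k-j)_+\}$ and
\[
\theta_t(j)=t\,(j\wedge k)+\min\big\{\eta_2(j),\ \eta_2(j+r(j))-r(j)\,t\big\}.
\]
We claim that $\sum_Fw_n\le\theta_t(|F|)$ for every $F\subset[1,N+k]$.

Let $j=|F|$, $r=r(j)$, $i=|F\cap[1,k]|$ and $g=|F\cap(k,2k]|$. Clearly $\sum_Fw_n\le\eta_2(j)+t(j\wedge k)$. Now add to $F$ exactly $r'=\min\{r,k-g\}$ further indices from $(k,2k]$. As $b\ge t$ at these indices,
\[
\sum_Fw_n\le\eta_2(j+r)+(i-r')t.
\]
If $r'=r$, then $i-r'\le(j\wedge k)-r$. If $r'<r$, then $j<2k$ and
\[
i-r'=i+g-k\le j-k=(j\wedge k)-r.
\]
The claim follows. By rearrangement and two applications of \eqref{hardy},
\[
\sum_ja_jw_j\le\Phi(t):=\sum_{j=1}^{N+k}\alpha_j\,\Delta\theta_t(j).
\]

By Abel summation, $\Phi(t)$ is a combination of the $\theta_t(j)$ with fixed non-negative coefficients. For $j<2k$, the minimum in $\theta_t(j)$ equals its first entry exactly when $t\le t_j:=\beta_{j,j+r(j)}$. By concavity,
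\[
\eta_2(k)/k=t_0\ge t_1\ge\dots\ge t_{2k-1}.
\]
So $\Phi$ is affine between consecutive $t_j$, and non-decreasing on $[0,t_{2k-1}]$. Its maximum on $[0,t_0]$ is therefore attained at some $t_m$. For $t=t_m$ we have $\Delta\theta_t=b+t\chi_{[1,k]}$, where now
\[
b_j=\begin{cases}\beta_j,&j\le m\ \text{ or }\ 2k<j\le N+k,\\ \beta_{j+k},&m<j\le k,\\ t_m,&m\vee k<j\le2k.\end{cases}
\]
This $b$ is obtained from $\beta_1,\dots,\beta_{N+k}$ by replacing the terms $m<j\le m+r(m)$ with their mean and then permuting. Hence $b\in\cP(\eta_2)$. Also $\min_{k<j\le2k}b_j=t_m$, so the value $\Phi(t_m)$ is attained in \eqref{V} with $a=\alpha$. Since $m+r(m)=k+(m\wedge k)$, this value is the bracket in the formula for $V_N$.

For $\tV_N$, take $w=(t,\dots,t,b_{k+1},\dots,b_{2k})$. Its $k$ largest entries are the $b_j$, so the sum of any $j$ entries is at most
\[
\theta_t(j)=\begin{cases}\min\{\eta_2(j),\ \eta_2(k)-(k-j)t\},&j\le k,\\ \eta_2(k)+(j-k)t,&k\le j\le2k.\end{cases}
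\]
As before, $\sum_{j\le2k}\alpha_j\Delta\theta_t(j)$ is largest at some $t=\beta_{m,k}$ with $0\le m<k$. There it equals $S_m+t(\eta_1(2k)-\eta_1(m))$. This value is attained in \eqref{tV} by taking $(b_{k+1},\dots,b_{2k})=(\beta_1,\dots,\beta_m,t,\dots,t)$ and $a=(\alpha_{k+1},\dots,\alpha_{2k},\alpha_1,\dots,\alpha_k)$. This proves (iii).\qed

\begin{remark}\label{linear}
Suppose that a system has $\LN=1+3\OT_N$. By Theorem \ref{Th1}(i) and Lemma \ref{compare}, $W_{2N}=2W_N$. Non-increasing maximizers $a,b$ for $W_{2N}$ must then be constant on $[1,2N]$. Hence
\[
2W_N\le\frac{D(2N)D^*(2N)}{2N}\le\frac{2D(N)D^*(N)}N\le2W_N,
\]
which forces $D(2N)=2D(N)$ and $D^*(2N)=2D^*(N)$. If this holds for all $N$, both functions are linear.
\end{remark}

\section{Lower estimates and duality}\label{proof2}

\subsection{Proof of Theorem \ref{Th2}}\label{best}
Put $v_n=\sup_{m\ge n}\Delta\eta_2(m)$. Since $\psi$ is non-increasing, \eqref{psi} gives $v_n\le\psi(n)$. By Lemma \ref{AAB}, $E_N\le\lambda_N\le3\LN$.

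For the construction, let $U_1$ be the convex hull of the vectors $\bone_{\e A}/\eta_1(|A|)$ in $c_{00}$. Let $U_2$ be the convex set of all $z\in\cP(\eta_2)$ with $z_{2j-1}=0$ and $|z_{2j}|\le v_j$ for all $j$. By quasi-concavity, each $y\in U_1$ satisfies
\begin{equation}\label{U1}
\sum_{n\in A}|y_n|\le\frac{|A|}{\eta_1(|A|)}\le\eta_2(|A|).
\end{equation}
Let $\X$ be the completion of $c_{00}$ under the Minkowski functional of the convex hull of $U_1\cup U_2$. The unit vectors form a $1$-unconditional basis, with $D\le\eta_1$ and $D^*\le\eta_2$. If $A$ consists of $N$ odd integers, then \eqref{U1} gives $\|\bone_A^*\|_*\le N/\eta_1(N)$. Hence $\|\bone_A\|\ge\eta_1(N)$, and $D=\eta_1$.

To prove $D^*(m)\ge\eta_2(m)$, note that $\sum_{j\le m}v_j\ge\eta_2(m)$. So there is $\tau>0$ such that the numbers $b_j=\min\{v_j,\tau\}$, $j\le m$, have sum $\eta_2(m)$. Let $p$ be the number of $j\le m$ with $v_j>\tau$. For $p\le l\le m$,
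\[
\sum_{j\le l}b_j=\eta_2(m)-\sum_{l<j\le m}v_j\le\eta_2(l).
\]
For $l<p$, the same sum is $l\tau\le l\eta_2(p)/p\le\eta_2(l)$. As $b$ is non-increasing, it follows that $\sum_{j\le m}b_j\be_{2j}\in U_2$. Thus $D^*=\eta_2$.

Finally, let $x=(1-s)y+sz$ with $y\in U_1$, $z\in U_2$ and $0\le s\le1$. For $m=\lceil n/2\rceil$,
\[
x_n^*\le(1-s)y_m^*+sz_m^*\le\max\{1/\eta_1(m),\ v_m\}.
\]
Since $\eta_1(n)\le2\eta_1(m)$ and $E_N\ge\eta_1(1)\eta_2(1)\ge1$, we obtain
\begin{equation}\label{lamE}
\lambda_N\le2E_N.
\end{equation}
Lemma \ref{AAB} now gives $\LN\le1+2E_N\le3E_N$.\qed

\subsection{Proof of \eqref{dual}}
Applying \eqref{psi} to the system and to its dual, we get
\[
\Delta D^*(n)\le\psi(n),\qquad\Delta D^{**}(n)\le\psi^*(n).
\]
Therefore, for $n\le N$,
\begin{align*}
\Delta(D^{**}D^*)(n)&=D^{**}(n)\,\Delta D^*(n)+D^*(n-1)\,\Delta D^{**}(n)\\
&\le D(n)\psi(n)+D^*(n)\psi^*(n)\le\lambda_N+\lambda_N^*.
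\end{align*}
Summing this inequality and using Lemma \ref{AAB}, we find that every system satisfies
\[
\max_{n\le N}\frac{D^{**}(n)D^*(n)}n\le\lambda_N+\lambda_N^*\le3(\LN+\LN^*).
\]
For a $\rho$-norming system, the left side is at least $\BN/\rho$. The other inequalities in \eqref{dual} follow from Lemma \ref{AAB}, since $K_N^*\le K_N$ and, by \eqref{psi}, $\lambda_N,\lambda_N^*\le\BN$.\qed

\section{Corollaries in special cases}\label{cors}

If $D(N)D^*(N)\le cN$, the bound for $\LN$ recorded in \cite[\S1]{BBGHO} has leading term $3c\ln N$. The optimal leading term is twelve times smaller.

\begin{corollary}
Every system satisfies
\[
K_N\le\BN\sum_{j=1}^N\big(\sqrt j-\sqrt{j-1}\big)^2\le\BN\big(1+\tfrac14\ln N\big)
\]
and
\[
\LN,\LN^*\le1+\BN\big(3+\tfrac14\ln N\big).
\]
For each $c\ge1$ there is a Schauder basis with $\BN=c$ for all $N$, for which the first inequality is an equality and $\LN=\frac c4\ln N+O(c)$.
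\end{corollary}

\begin{proof}
Let $a,b$ be non-increasing maximizers in \eqref{W}, and put $d_j=\sqrt{a_jb_j}$. By the Cauchy--Schwarz inequality, $\sum_{j\le n}d_j\le\sqrt{\BN n}$ for $n\le N$. Two applications of \eqref{hardy} give
\[
W_N=\sum_{j\le N}d_j^2\le\BN\sum_{j\le N}\big(\sqrt j-\sqrt{j-1}\big)^2.
\]
For $j\ge2$ we have $\big(\int_{j-1}^j\frac{ds}{2\sqrt s}\big)^2\le\frac14\ln\frac j{j-1}$. The upper bounds now follow from Theorem \ref{Th1}(i) and Lemma \ref{compare}. For the last assertion, apply Theorem \ref{Th1} to $\eta_1(N)=\eta_2(N)=\sqrt{cN}$.
\end{proof}

We now turn to Questions 1 and 2 in \cite[\S7]{BBGHO}.

\begin{corollary}\label{questions}
(i) Every system satisfies $\OT_N\le3(1+\ln N)\LN$.

\noindent(ii) A norming system, and in particular a Schauder basis, satisfies $\max\{\LN,\LN^*\}\lesssim\ln(N+1)$ if and only if
\[
K_N\lesssim\ln(N+1)\qquad\text{and}\qquad D(N)D^*(N)\lesssim N\ln(N+1).
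\]
\end{corollary}

\begin{proof}
By \eqref{psi} and Lemma \ref{AAB}, $D(j)\Delta D^*(j)\le3\LN$ for $j\le N$. Dividing by $j$ and summing gives (i). Part (ii) is immediate from \eqref{dual}.
\end{proof}

Part (i) is a short consequence of the main theorem of \cite{AAB2}, and we claim no priority for it. It shows that the two ends of the range in Theorems \ref{Th1} and \ref{Th2} differ by at most a logarithmic factor. The condition $\OT_N\lesssim\ln(N+1)$, whose necessity in (ii) was left open in \cite{BBGHO}, is not necessary; see \S\ref{Ex2}.

\section{Examples}\label{examples}

\subsection{Example 1: $\OT_N$ may have the wrong order}\label{Ex1}
Let $n_i=2^{i^2}$, $i\ge0$, and $\eta_1(1)=1$. On $[n_i,n_{i+1}]$, let $\eta_1(j)$ be constant if $i$ is even and proportional to $j$ if $i$ is odd. Put $\eta_2(j)=j/\eta_1(j)$. This pair is admissible, and both sequences are unbounded.

Apart from its first term, $T_N(\eta_1,\eta_2)$ is the sum of $1/j$ over the $j\le N$ in the intervals $(n_i,n_{i+1}]$ with $i$ even. The same holds for $T_N(\eta_2,\eta_1)$ with $i$ odd. Hence $\OT_N\approx\ln(N+1)$. On the other hand, for non-increasing $a,b$ and even $i$,
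\[
\sum_{n_i<j\le n_{i+1}}a_jb_j\le\eta_1(n_{i+1})\,\frac{\eta_2(n_i)}{n_i}=1,
\]
and the case of odd $i$ is symmetric. Thus $W_{n_i}\le i+1$, and every system with these democracy functions has $\LN\lesssim\sqrt{\ln(N+1)}$.

Here $S_N=1$ for all $N$, while the basis in Theorem \ref{Th1}(ii) has $K_N=W_N\to\infty$. So $S_N$ cannot replace $W_N$ for general pairs.

\subsection{Example 2: $\OT_N\lesssim\ln(N+1)$ is not necessary}\label{Ex2}
Take the unconditional basis of Theorem \ref{Th2} with $\eta_1=\eta_2=\eta$, where $\eta(N)=\sqrt{N(1+\ln N)}$. By \eqref{dual}, $\max\{\LN,\LN^*\}\approx\ln(N+1)$. However,
\[
\eta(j)\Delta\eta(j)\ge\tfrac12\Delta(\eta^2)(j)\ge\tfrac12(1+\ln j),
\]
so $\OT_N\gtrsim\ln^2(N+1)$.

\subsection{Example 3: A Markushevich basis that is not norming}
We construct a complete and total system with
\begin{equation}\label{gap}
K_N,\ \LN,\ \LN^*\lesssim\ln(N+1)\qquad\text{and}\qquad\BN\approx\ln^2(N+1).
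\end{equation}
This finishes the proof of Theorem \ref{Th3}, and shows that totality is not enough in Corollary \ref{questions}(ii). The gap is as large as possible, since $\BN\le\OT_N\lesssim\LN\ln(N+1)$ for every system.

Let $w_j=1/\log_2(j+1)$, and put
\[
\varphi(N)=\sum_{j\le N}w_j\approx\frac N{\ln(N+1)},\qquad\eta(N)=\sum_{j\le N}\frac1{jw_j}\approx\ln^2(N+1).
\]
Both sequences are concave, and the pair $(\varphi,\eta)$ is admissible, with $E_N\approx1$. Let $Y$ be the space built in \S\ref{best} for this pair. Its basis is $1$-unconditional and, by \eqref{lamE},
\[
D_Y=\varphi,\qquad D_Y^*=\eta,\qquad\psi_Y\lesssim1/\varphi.
\]

Next, split $\N$ into infinite sets $J_k=\{n_{k,1}<n_{k,2}<\cdots\}$, $k\ge1$. For $x\in c_{00}$ put
\[
|x|_w=\sum_jw_jx_j^*,\qquad f_k(x)=\sum_j\min\{1,kw_j\}\,x_{n_{k,j}},
\]
and let $Z$ be the completion of $c_{00}$ under $\|x\|_Z=\max\{|x|_w,\sup_k|f_k(x)|\}$.

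The unit vector system of $Z$ is total. Indeed, a Cauchy sequence whose coordinates tend to zero tends to zero in the Lorentz norm $|\cdot|_w$. Since $|f_k(x)|\le k|x|_w$, each $f_k$ tends to zero along it, and the Cauchy condition makes this convergence uniform in $k$.

For large $k$, the first $N$ coefficients of $f_k$ on $J_k$ equal $1$, so $D_Z(N)=N$. Chebyshev's sum inequality gives $\sum_{j\le N}x_j^*\le N|x|_w/\varphi(N)$. Hence
\[
\psi_Z\le1/\varphi,\qquad D_Z^*(N)\le N/\varphi(N),\qquad K_N(Z)\le N/\varphi(N).
\]

We claim that $D_Z^{**}\lesssim\varphi$. If $kw_l\le1$ and $y=\sum_{l<j\le l+l'}\be_{n_{k,j}}$, then
\[
f_k(y)=k\big(\varphi(l+l')-\varphi(l)\big),\qquad|y|_w=\varphi(l').
\]
Taking $l'$ large and rescaling, we find vectors $y_k$, supported arbitrarily far out in $J_k$, with $f_k(y_k)=1$ and $|y_k|_w\le2/k$.

Now let $h$ be a finite linear combination of the coordinate functionals, let $|A|=N$, and put $N_k=|A\cap J_k|$. Then $|f_k(\bone_{\e A})|\le\min\{N_k,k\varphi(N_k)\}$. Choose the $y_k$ beyond the support of $h$, and set
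\[
x=\bone_{\e A}-\sum_{k:\,N_k>\sqrt N}f_k(\bone_{\e A})\,y_k.
\]
We have $h(x)=h(\bone_{\e A})$ and $\sup_k|f_k(x)|\le\sqrt N\lesssim\varphi(N)$. Moreover,
\[
|x|_w\le\varphi(N)+2\sum_{k:\,N_k>\sqrt N}\varphi(N_k)\lesssim\varphi(N)+\sum_k\frac{N_k}{\ln(N+1)}\lesssim\varphi(N).
\]
Therefore $|h(\bone_{\e A})|\lesssim\varphi(N)\|h\|_*$, which proves the claim.

Finally, let $\X=Y\oplus_\infty Z$, with the union of the two systems. This system is complete and total. Among any $n$ coefficients, at least $\lceil n/2\rceil$ belong to the same summand, so $\psi\lesssim1/\varphi$. The other estimates above give
\[
D(N)=N,\quad D^*(N)\approx\ln^2(N+1),\quad D^{**}\lesssim\varphi,\quad K_N\lesssim\ln(N+1).
\]
Thus $\BN\approx\ln^2(N+1)$ and $\lambda_N\lesssim\ln(N+1)$. By \eqref{psi} for the dual system,
\[
\lambda_N^*\le\max_{n\le N}\frac{D^*(n)D^{**}(n)}n\lesssim\ln(N+1).
\]
Lemma \ref{AAB} now gives \eqref{gap}.

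\end{document}
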